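\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[english]{babel}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{exam}{Example}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}

\title{On the Bertrand problem for the Richelot superintegrable systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all smooth potentials, separable in the basic elliptic or parabolic coordinates on a space of constant curvature of dimension $n\ge3$, that are maximally superintegrable near a nondegenerate minimum inside the coordinate domain. Nothing is assumed about the form of the additional integrals. These potentials form an explicit algebraic family with $n+3$ parameters, in which the Richelot systems have codimension two. The Richelot potentials are the only members that are analytic on the whole coordinate domain. In the plane this last statement fails, and we obtain a deformation of the Kepler problem with all bounded trajectories closed.
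\end{abstract}

\begin{flushright}
Man muss immer umkehren.\\
\vskip0.2truecm
A maxim attributed to C.\,G.\,J. Jacobi
\end{flushright}

\section{Introduction}

A Hamiltonian system with $n$ degrees of freedom is maximally superintegrable if it has $2n-1$ functionally independent integrals of motion. Its regular bounded trajectories are then closed, and the energy depends on a single action \cite{neh}. The problem of finding all such systems in a given class goes back to Bertrand \cite{bert}, who solved it for central forces.

For St\"ackel systems the main source of additional integrals is the addition theory of Euler, Abel and Richelot \cite{rich}. Tsiganov \cite{ts10} applied it to separated relations that define a hyperelliptic curve of genus $n-1$. In the basic orthogonal coordinates his \emph{Richelot systems} have the separated potential $U=f/u$, where the polynomial $u$ defines the coordinates and $f$ is any polynomial of degree at most $2n$. They are the Smorodinsky--Winternitz systems \cite{fris} and their analogues on curved spaces.

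The construction was later extended to divisors with multiple points, at the price of changing the metric \cite{ts20}. Searches for other potentials in the same coordinates have been less fruitful. In planar elliptic coordinates the known addition theorems give nothing new \cite{ts12}. Cubic integrals give nothing new in planar parabolic coordinates \cite{ppw}, and the same was conjectured for elliptic ones \cite{mps}.

All these works prescribe the form of the additional integral. Without such an assumption the problem was solved for Cartesian and polar coordinates in the plane by Onofri and Pauri \cite{op}, and for polar coordinates on surfaces of constant curvature in \cite{gk,gg}. There the answer contains arbitrary functions. We know of no solution for elliptic coordinates in any dimension $n\ge2$.

In this note we solve the problem near a nondegenerate minimum lying inside the coordinate domain. Our main result is Proposition \ref{main}. For $n\ge3$ it says that a smooth separable potential is maximally superintegrable near such a minimum if and only if, after a trivial normalization,
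\begin{equation}\label{newU}
V=\sum_{i=1}^n\frac{U(q_i)}{\prod_{j\ne i}(q_i-q_j)},\qquad
U=\frac{4A^2}{u\,\bigl(1+\sqrt{1-4AB/u}\,\bigr)^2}\,.
\end{equation}
Here $A$ is a polynomial of degree $n$ whose roots are the coordinates of the minimum, and $B$ is any polynomial of degree at most one. The case $B=0$ is the Richelot class. The systems with $B\ne0$ appear to be new. Thus the class of \cite{ts10} can be enlarged in every dimension, and the enlarged class is complete. The additional integrals that we construct are real analytic; we do not claim that they are polynomial in the momenta when $B\neq0$.

The proof joins two classical tools. The first is Abel's integral equation, which is also the tool of \cite{op,gk,gg}. The second is the converse of Abel's addition theorem, due to Lie, Darboux and Wirtinger; see \cite{gr,hp}. The link between them is that periodicity of the motion is equivalent to an Abel relation between its turning points.

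Section 2 establishes this link and classifies the superintegrable systems for arbitrary metrics of Levi-Civita (Benenti) type. Section 3 specializes to constant curvature and treats the global questions. The last section lists the cases left open.

\section{The superintegrable St\"ackel systems}

\subsection{The Abel equations and the actions}

Let $L_1<\dots<L_n$, $n\ge2$, be disjoint open intervals. For $q_i\in L_i$ the product $\Delta_i=\prod_{j\ne i}(q_i-q_j)$ has the sign $\sigma_i=(-1)^{n-i}$. Take $C^\infty$ functions $u_i$ and $U_i$ with $\sigma_iu_i>0$. The separated relations
\begin{equation}\label{sep}
u_i(q_i)p_i^2+U_i(q_i)=h(q_i),\qquad h(\lambda)=h_{n-1}\lambda^{n-1}+\dots+h_1\lambda+h_0,
\end{equation}
define commuting functions $h_0,\dots,h_{n-1}$. The Hamiltonian is
\begin{equation}\label{ham}
H=h_{n-1}=\sum_{i=1}^n\frac{u_i(q_i)p_i^2}{\Delta_i}+V,\qquad V=\sum_{i=1}^n\frac{U_i(q_i)}{\Delta_i},
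\end{equation}
and its value is denoted by $E$. Since $\dot q_i=2u_ip_i/\Delta_i$, the motion obeys the Abel equations
\begin{equation}\label{abel}
\sum_{i=1}^n\frac{q_i^m\,dq_i}{2u_i(q_i)p_i}=\delta_{m,n-1}\,dt,\qquad m=0,\dots,n-1.
\end{equation}

Let $c=(c_1,\dots,c_n)\in L_1\times\dots\times L_n$ be a nondegenerate local minimum of $V$. Subtracting one polynomial of degree at most $n-1$ from all the $U_i$ changes $V$ by a constant, so we may assume $U_i(c_i)=0$. On the $i$th coordinate line through $c$ we then have $V=U_i/\Delta_i$. Hence
\begin{equation}\label{norm}
U_i(c_i)=U_i'(c_i)=0,\qquad \sigma_iU_i''(c_i)>0.
\end{equation}
Conversely, (\ref{norm}) implies that $c$ is a nondegenerate minimum. The function
\[
w_i(\lambda)=\operatorname{sgn}(\lambda-c_i)\sqrt{U_i(\lambda)/u_i(\lambda)}
\]
is smooth near $c_i$, and $w_i'(c_i)>0$.

\begin{defin}
The system is \emph{periodic at $c$} if all trajectories sufficiently near the equilibrium $(q,p)=(c,0)$ are closed. It is \emph{superintegrable at $c$} if on a neighbourhood of the equilibrium it has $2n-1$ smooth integrals that are independent on a dense open subset.
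\end{defin}

Fix compact intervals around the $c_i$ on which $\sigma_iU_i''>0$, and consider the convex set
\[
\Omega=\{h:\ 0<\sigma_ih(c_i)<\varepsilon,\ i=1,\dots,n\},
\]
where $\varepsilon$ is as small as we need. For $h\in\Omega$ the function $\sigma_i(h-U_i)$ is strictly concave on the $i$th interval, positive at $c_i$ and negative at both ends. So it has two simple zeros there, the \emph{turning points} $\lambda_{2i-1}<c_i<\lambda_{2i}$. The relations (\ref{sep}) define a Liouville torus with the actions
\[
I_i(h)=\frac1\pi\int_{\lambda_{2i-1}}^{\lambda_{2i}}\sqrt{\frac{h-U_i}{u_i}}\,d\lambda,\qquad
\partial_mI_i=\frac1{2\pi}\oint\frac{q_i^m\,dq_i}{2u_ip_i},\qquad \partial_m=\frac{\partial}{\partial h_m}.
\]
The matrix $(\partial_mI_i)$ is invertible, because its determinant is an integral of the Vandermonde determinant against a weight of constant sign.

\begin{prop}\label{p-act}
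If the system is periodic or superintegrable at $c$, then there are positive integers $k_i$ such that $J=\sum k_iI_i$ depends in $\Omega$ only on $E$.
\end{prop}

\begin{proof}
In both cases the tori over a dense open subset of $\Omega$ carry closed trajectories. To see this in the second case, take a point $x$ of a torus at which the integrals are independent. Near $x$ their common level set is a single arc of the trajectory. The trajectory comes back arbitrarily close to $x$, so it comes back to this arc and is closed.

Let $\nu(h)\ne0$ be the smooth solution of $\sum_i\nu_i\partial_mI_i=\delta_{m,n-1}$. Integrate (\ref{abel}) along a closed trajectory of period $T$ on which $q_i$ makes $k_i\ge1$ oscillations. This gives $\nu=2\pi k/T$. The direction of $\nu$ is therefore rational on a dense open set. Its differential vanishes there, hence everywhere, and the direction is constant. So $\partial_mJ=0$ for $m\le n-2$ on the convex set $\Omega$.
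\end{proof}

\subsection{The Abel relation for the turning points}

For given positive integers $k_i$ we compare $J$ with the sum
\[
S(h)=\sum_{i=1}^nk_i\int_{\lambda_{2i-1}}^{\lambda_{2i}}|w_i(\lambda)|\,d\lambda ,
\]
in which $h$ enters only through the limits of integration.

\begin{prop}\label{p-tr}
The function $J$ depends in $\Omega$ only on $E$ if and only if $S$ does. In this case
\begin{equation}\label{per}
T(E):=2\pi J'(E)=\int_0^E\frac{S'(s)\,ds}{\sqrt{s(E-s)}}\,.
\end{equation}
\end{prop}

\begin{proof}
If $h\in\Omega$, then $\tau h\in\Omega$ for $0<\tau\le1$. Hence $\tau=U_i/h$ is a monotone parameter on each of the segments $[\lambda_{2i-1},c_i]$ and $[c_i,\lambda_{2i}]$. Moreover,
\[
\sqrt{(th-U_i)/u_i}=\sqrt{(t-\tau)/\tau}\;|w_i|\qquad\text{for } 0<\tau\le t .
\]
Changing the variable of integration we get
\begin{equation}\label{tr}
J(th)=\frac1\pi\int_0^t\sqrt{t-\tau}\;\frac{1}{\sqrt\tau}\frac{dS(\tau h)}{d\tau}\,d\tau,\qquad 0<t\le1 .
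\end{equation}
The function $\tau^{-1/2}dS(\tau h)/d\tau$ is integrable, since $\tau^{-1/2}|w_i|=\sqrt{h/u_i}$ is bounded. Convolution with $\sqrt t$ is injective on integrable functions: a further convolution with $t^{-1/2}$ gives a multiple of the second primitive. Also $S(\tau h)\to0$ as $\tau\to0$. So the restrictions of $J$ and $S$ to a ray determine each other.

Applying this to two points of $\Omega$ with the same $E$ proves the first claim. Then (\ref{tr}) reads $\pi J(E)=\int_0^E\sqrt{(E-s)/s}\,S'(s)\,ds$, and (\ref{per}) follows.
\end{proof}

At a turning point $\lambda_j$ near $c_i$ we write $U,w,k$ for $U_i,w_i,k_i$. Differentiating the equation $U(\lambda_j)=h(\lambda_j)$ gives $\partial_m\lambda_j=\lambda_j^m/(U'-h')(\lambda_j)$. Put
\[
\rho_j=\frac{k\,w(\lambda_j)}{U'(\lambda_j)-h'(\lambda_j)}\neq0,\qquad
M_l=\sum_{j=1}^{2n}\rho_j\lambda_j^l,\qquad
\Psi(z,h)=\sum_{j=1}^{2n}\frac{\rho_j}{z-\lambda_j}=\sum_{l\ge0}\frac{M_l}{z^{l+1}} .
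\]
The functions $S_l=\sum_jk\int_{c_i}^{\lambda_j}\lambda^lw\,d\lambda$ satisfy $S_0=S$ and $\partial_mS_l=M_{l+m}$. Therefore
\begin{equation}\label{mom}
\partial_mS=M_m,\qquad \partial_mM_l=\partial_0M_{l+m},\qquad 0\le m\le n-1,\quad l\ge0 .
\end{equation}
In particular, $S$ depends only on $E$ if and only if
\begin{equation}\label{rel}
M_0=\dots=M_{n-2}=0,\qquad\text{that is,}\qquad \Psi=O(z^{-n})\ \text{ as } z\to\infty .
\end{equation}

\subsection{Construction of all the superintegrable systems}

We give the variables $\lambda$ and $\zeta$ the weights $1$ and $n-1$. The weight $\wt F$ of a polynomial $F(\lambda,\zeta)$ is the largest weight of its monomials. If $\wt F\le d$, then $F(z,h(z))$ has degree at most $d$ in $z$, and its coefficient of $z^d$ is a polynomial in $E$ alone. This polynomial is nonzero when $\wt F=d$.

\begin{prop}\label{p-alg}
For the system (\ref{ham}), (\ref{norm}) the following are equivalent.
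\begin{enumerate}
\item[(a)] It is periodic at $c$.
\item[(b)] It is superintegrable at $c$.
\item[(c)] There are positive integers $k_i$ and real polynomials $F(\lambda,\zeta)$, $N(\lambda,\zeta)$ with $\wt F=2n$, $\wt N\le n$ and $F(\lambda,0)=\prod_i(\lambda-c_i)^2$, such that for $\lambda$ near $c_i$
\begin{equation}\label{FN}
F(\lambda,U_i)=0,\qquad k_i\,w_i\,F_\zeta(\lambda,U_i)+N(\lambda,U_i)=0 .
\end{equation}
\end{enumerate}
In this case the system is analytic near the equilibrium and has $2n-1$ independent analytic integrals there. All nearby trajectories have the period (\ref{per}), where $S'(E)$ is the coefficient of $z^{-n}$ in the expansion of $N(z,h(z))/F(z,h(z))$ at infinity.
\end{prop}

Expanding $F(\lambda,U_i)=0$ to second order at $c_i$ shows that (c) implies
\begin{equation}\label{smooth}
F_\zeta(c_i,0)\ne0 .
\end{equation}
We shall also use that the first relation in (\ref{FN}) gives
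\begin{equation}\label{der}
\frac{d}{dz}F(z,h(z))=F_\zeta\cdot(h'-U')\qquad\text{at } z=\lambda_j .
\end{equation}

\begin{proof}
Assume (a) or (b). By Propositions \ref{p-act} and \ref{p-tr}, the relations (\ref{rel}) hold in $\Omega$. We derive (c) in Steps 1--3. They are a variant of the classical proofs of the converse of Abel's theorem \cite{gr,hp}. We give them in full, because our data are only smooth and $M_{n-1}$ does not vanish.

\emph{Step 1: the $U_i$ are algebraic.} Write $l=m(n-1)+r$ with $0\le r\le n-2$. By (\ref{mom}) and (\ref{rel}), $\partial_0^mM_l=\partial_{n-1}^mM_r=0$. So for fixed $h\in\Omega$ and a small constant $t$, every $M_l(h+t)$ is a polynomial in $t$.

The coefficients of $P(z,h)=\prod_j(z-\lambda_j)=\sum_sP_sz^s$, where $P_{2n}=1$, solve the linear system $\sum_sP_sM_{l+s}=0$, $0\le l<2n$. Its determinant is
\[
\det(M_{l+s})_{0\le l,s<2n}=\prod_j\rho_j\prod_{j<j'}(\lambda_j-\lambda_{j'})^2\ne0 .
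\]
By Cramer's rule, the product of this determinant and $P$, taken at $h+t$, is a polynomial $D_h(z,t)$. It has degree $2n$ in $z$ and the simple roots $\lambda_j(h+t)$. Thus $\lambda_j(h+t)$ is analytic in $t$, and its derivative is nonzero. Since $t=(U-h)(\lambda_j(h+t))$, the function $U$ is analytic near $\lambda_j(h)$ and satisfies there
\begin{equation}\label{Dh}
D_h\bigl(\lambda,U(\lambda)-h(\lambda)\bigr)=0 .
\end{equation}

\emph{Step 2: the polynomial $F$.} As $h$ runs over $\Omega$, each $\lambda_j$ sweeps an open interval with an end at some $c_i$. By Step 1 the graph of $U$ over this interval is an analytic arc of an irreducible real algebraic curve. Let $F$ be the product of the distinct irreducible polynomials so obtained.

By (\ref{Dh}), every factor of $F$ has infinitely many common zeros with $D_h(\lambda,\zeta-h(\lambda))$. So $F(z,h(z)+t)$ divides $D_h(z,t)$ and has degree at most $2n$ in $z$. For generic $E$ this degree equals $\wt F$. Hence $\wt F\le2n$.

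The polynomial $F(z,h(z))$ vanishes at all $2n$ turning points, so
\[
F(z,h(z))=F_\infty(E)\,P(z,h)
\]
with a polynomial $F_\infty$. Letting $h\to0$ we get $F(z,0)=F_\infty(0)\prod(z-c_i)^2$. Since $\zeta$ is not a factor of $F$, we have $F_\infty(0)\ne0$, and we normalize it to $1$.

\emph{Step 3: the polynomial $N$.} The relations (\ref{mom}) and (\ref{rel}) give $\partial_m\Psi=z^m\partial_0\Psi$. So $\mathcal N=F(z,h(z))\Psi$ is a polynomial in $z$ of degree at most $n$, which satisfies $\partial_m\mathcal N=z^m\partial_0\mathcal N$. Hence
\[
z^{s(n-1)}\partial_0^s\mathcal N=\partial_{n-1}^s\mathcal N,\qquad\text{and so}\qquad \deg_z\partial_0^s\mathcal N\le n-s(n-1).
\]
In particular, all third derivatives of $\mathcal N$ in $h$ vanish. The Taylor formula at a fixed $h^0\in\Omega$ gives $\mathcal N=N(z,h(z))$, where
\[
N(z,\zeta)=\sum_{s\le2}\frac1{s!}\,\partial_0^s\mathcal N(z,h^0)\,\bigl(\zeta-h^0(z)\bigr)^s,\qquad \wt N\le n .
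\]
Taking the residue of $\Psi=N/F$ at $z=\lambda_j$ and using (\ref{der}), we obtain the second relation in (\ref{FN}). This proves (c).

\emph{Step 4: (c) implies (a).} By (\ref{smooth}) the functions $U_i$, $w_i$ and $u_i=U_i/w_i^2$ are analytic near $c_i$. For $h\in\Omega$ the roots of $F(z,h(z))$ are exactly the turning points. By (\ref{FN}) and (\ref{der}), the residue of $N(z,h(z))/F(z,h(z))$ at $\lambda_j$ is $\rho_j$. So this fraction equals $\Psi$. Hence (\ref{rel}) holds, and $S'(E)=M_{n-1}$ is as stated. By Proposition \ref{p-tr}, $J=J(E)$ in $\Omega$.

Write $I_i(h)$ as an integral over a fixed small complex circle around $c_i$. Then it is analytic in a full neighbourhood of $h=0$, and it is the action whenever $q_i$ has two distinct turning points. So $J=J(E)$ for all small $h$. The matrix
\[
\partial_mI_i(0)=\frac{c_i^m}{2u_i(c_i)w_i'(c_i)}
\]
is invertible, whence $J'(0)\ne0$. On all regular tori near the equilibrium the frequencies are therefore $k_i/J'(E)$. If $\phi_t$ denotes the flow, then $\phi_{T(H(x))}(x)=x$ on a dense set. By continuity this holds on a whole neighbourhood of the equilibrium.

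\emph{Step 5: (c) implies (b).} Put $z_j=p_j+\mathrm i\,w_j'(c_j)(q_j-c_j)$. The linearized flow rotates $z_j$ with the frequency $\nu_j=2u_j(c_j)w_j'(c_j)/\Delta_j(c)$. These numbers solve $\sum\nu_j\partial_mI_j(0)=\delta_{m,n-1}$, so $\nu_j=k_j/J'(0)$. By Step 4 the averages
\begin{equation}\label{K}
K_j=\frac1{T(H)}\int_0^{T(H)}\operatorname{Re}\bigl(z_1^{k_j}\bar z_j^{\,k_1}\bigr)\circ\phi_t\,dt,\qquad j=2,\dots,n,
\end{equation}
are analytic integrals of motion. Their lowest order terms are $\operatorname{Re}(z_1^{k_j}\bar z_j^{\,k_1})$. The lowest order terms of the St\"ackel integrals $h(c_j)$, $j=1,\dots,n$, are $u_j(c_j)|z_j|^2$. These $2n-1$ homogeneous polynomials are functionally independent. Hence so are the integrals.
\end{proof}

\begin{rem}
Proposition \ref{p-alg} is a parametrization. Choose any positive integers $k_i$ and any $F$, $N$ as in (c) with $\sigma_iF_\zeta(c_i,0)<0$ and $N(\lambda,0)=a\prod(\lambda-c_i)$, $a>0$. Then (\ref{FN}) determines the potentials $U_i$ and the metric $u_i=k_i^2U_iF_\zeta^2/N^2$. The freedom in the $k_i$ is the rescaling of momenta used in \cite{ts20}.
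\end{rem}

\begin{rem}\label{r-cont}
Periodicity extends far from the equilibrium. Suppose that $H$ continues analytically to a connected invariant open set $\mathcal W$ containing the equilibrium, that the flow on $\mathcal W$ is complete, and that $T(H)$ is analytic on $\mathcal W$. The analytic map $x\mapsto\phi_{T(H(x))}(x)$ is the identity near the equilibrium, hence on all of $\mathcal W$. The integrals (\ref{K}) are then defined on all of $\mathcal W$, if we take for $z_j$ analytic functions on $\mathcal W$ with the same linear parts.
\end{rem}

\section{The systems separable in orthogonal coordinate systems}

\subsection{The basic orthogonal coordinate systems}

The basic separable coordinates \cite{kal,ts10} are the zeros $q_1<\dots<q_n$ of a rational function $e(\lambda)$. They interlace with its poles $e_1<e_2<\cdots$. In these coordinates the kinetic energy has the form (\ref{ham}) with all $u_i$ equal to one polynomial $u$:
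\[
\begin{array}{lll}
\text{elliptic, } \mathbb E_n: & e(\lambda)=1+\sum_{k=1}^n\dfrac{x_k^2}{\lambda-e_k}, & u=-2\prod_{k=1}^n(\lambda-e_k),\\[3mm]
\text{parabolic, } \mathbb E_n: & e(\lambda)=\lambda-2x_n-\sum_{k=1}^{n-1}\dfrac{x_k^2}{\lambda-e_k}, & u=2\prod_{k=1}^{n-1}(\lambda-e_k),\\[3mm]
\text{elliptic, } \mathbb S_n: & e(\lambda)=\sum_{k=1}^{n+1}\dfrac{x_k^2}{\lambda-e_k}, & u=-2\prod_{k=1}^{n+1}(\lambda-e_k).
\end{array}
\]
On the hyperboloid $\mathbb H_n$ one has $u=2\prod_{k=1}^{n+1}(\lambda-e_k)$. In every case the $L_i$ are consecutive components of $\mathbb R\setminus\{e_k\}$. We shall use that $u$ has simple roots and that $n-1\le\deg u\le n+1$. The coefficient of $\lambda^{n+1}$ in $u$ is denoted by $\kappa$.

The Richelot potentials of \cite[Proposition 1]{ts10} are $U_i=f/u$ with $\deg f\le2n$. If such a potential has a nondegenerate minimum at $c$, then the normalization (\ref{norm}) turns $f$ into $A^2$, where $A=a\prod(\lambda-c_i)$.

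\subsection{The maximally superintegrable systems}

\begin{prop}\label{main}
Let $n\ge3$, or let $n=2$ and $\deg u\ge2$. Let $V$ be a smooth separable potential with a nondegenerate minimum at $c\in L_1\times\dots\times L_n$, normalized by (\ref{norm}). The following are equivalent.
\begin{enumerate}
\item[(a)] The system is periodic at $c$.
\item[(b)] The system is superintegrable at $c$.
\item[(c)] There is a real polynomial $\cA(\lambda,\zeta)$ of weight $n$ with $\cA(\lambda,0)=a\prod(\lambda-c_i)$, $a>0$, such that for $\lambda$ near $c_i$
\begin{equation}\label{curve}
\cA\bigl(\lambda,U_i(\lambda)\bigr)^2=u(\lambda)\,U_i(\lambda),\qquad i=1,\dots,n .
\end{equation}
\end{enumerate}
Every such polynomial $\cA$ comes from exactly one germ $V$, and $V$ determines $\cA$. The trajectories have the period
\begin{equation}\label{per2}
T(E)=\int_0^E\frac{\alpha(s)-2s\alpha'(s)}{\alpha(s)^2-\kappa s}\,\frac{ds}{\sqrt{s(E-s)}},
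\end{equation}
where $\alpha(s)$ is the coefficient of $\lambda^n$ in $\cA(\lambda,s\lambda^{n-1})$.
\end{prop}

\begin{proof}
\emph{Construction.} Let $\cA$ be given. Since $u(c_i)\ne0$, the implicit function theorem gives a unique solution of (\ref{curve}) with $U_i(c_i)=0$. It satisfies
\[
\cA(\lambda,U_i)=a\Delta_i(c)(\lambda-c_i)+O\bigl((\lambda-c_i)^2\bigr).
\]
So (\ref{norm}) holds. As $\Delta_i(c)$ and $u(c_i)$ have the same sign, $w_i=\cA(\lambda,U_i)/u$. Put
\[
F=a^{-2}(\cA^2-u\zeta),\qquad N=a^{-2}(\cA-2\zeta\cA_\zeta),\qquad k_i=1 .
\]
On the curve $F=0$ we have
\[
\frac{\cA}{u}\,(2\cA\cA_\zeta-u)=2\zeta\cA_\zeta-\cA ,
\]
which is the second relation in (\ref{FN}). The weights are as required, because $\wt(u\zeta)\le2n$. Proposition \ref{p-alg} now gives (a), (b) and (\ref{per2}).

If two polynomials $\cA$ give the same $V$, they agree on the graphs of all the $U_i$. At $\zeta=h(\lambda)$, $h\in\Omega$, their difference has degree at most $n$ and $2n$ roots. So they coincide.

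\emph{Completeness.} Assume (a) or (b), and take $F$, $N$, $k_i$ from Proposition \ref{p-alg}. Let $G$ be an irreducible real factor of $F$. Since $\wt F=\deg F(\lambda,0)$, we also have $\wt G=\deg G(\lambda,0)$. By (\ref{smooth}), exactly one factor of $F$ vanishes at each point $(c_i,0)$, and it vanishes on the graph of $U_i$. So, after scaling, $G(\lambda,0)$ is a product of $r\ge1$ of the squares $(\lambda-c_i)^2$, and $\wt G=2r$.

Fix an index $i$ with $G(c_i,0)=0$. In the function field of the curve $G=0$ consider
\[
Q=-\frac{uN}{k_iF_\zeta}.
\]
It equals $uw_i$ on the graph of $U_i$, so $Q^2=u\zeta$. Thus $Q$ generates this field over $\mathbb R(\lambda)$, and its minimal polynomial $\Pi(y)$ has degree $d=\deg_\zeta G$. Split it into even and odd parts:
\[
\Pi(y)=\cA(\lambda,y^2/u)-y\,\cB(\lambda,y^2/u).
\]
Multiplying $\Pi$ by a rational function of $\lambda$, we make $\cA(\lambda,\zeta)$ and $\cB(\lambda,\zeta)$ polynomials with no common factor depending on $\lambda$ alone. The product $\Pi(y)\Pi(-y)$ has degree $d$ in $\zeta=y^2/u$ and vanishes on the curve. Hence, by the Gauss lemma,
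\begin{equation}\label{normform}
\cA^2-u\zeta\cB^2=v(\lambda)\,G
\end{equation}
with a nonzero polynomial $v$.

We claim that $v$ is constant. At $\zeta=0$ the identity (\ref{normform}) shows that $v$ is a perfect square. Suppose that $v(e)=0$, $e\in\mathbb C$. Then $\cA(e,\zeta)^2=u(e)\zeta\cB(e,\zeta)^2$, and both sides vanish by the parity of their degrees in $\zeta$. So $\cA(e,\cdot)=0$, whence $\cB(e,\cdot)\ne0$ and $u(e)=0$. Since the roots of $u$ are simple, the left side of (\ref{normform}) is not divisible by $(\lambda-e)^2$. This is a contradiction. So we may take $v=1$.

Now $\cB\ne0$, because $G$ is irreducible. The top weight parts of $\cA^2$ and $u\zeta\cB^2$ cannot cancel, again by parity in $\zeta$. Therefore $\wt\cA=r$ and
\begin{equation}\label{ineq}
2r\ge\deg u+n-1+2\wt\cB .
\end{equation}
If $\deg u\ge n$, this forces $r=n$ and $\wt\cB=0$. Then $F=G$ and $\cB$ is constant.

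Let $\deg u=n-1$ and $n\ge3$. By (\ref{ineq}) every factor of $F$ has $r\ge n-1>n/2$. So again $F=G$ and $r=n$. Also $\wt\cB\le1$, so $\cB$ depends only on $\lambda$. On the curve we have $Q=\cA/\cB$, and therefore
\[
N=-k_i\,QF_\zeta/u=k_i\,\cB\,(\cA-2\zeta\cA_\zeta).
\]
Both sides have weight at most $n+1<\wt F$, so they are equal as polynomials. At $\zeta=0$ we get $\deg\cB+n\le\wt N\le n$. Thus $\cB$ is constant in this case too.

Replacing $\cA$ by $\pm\cA/\cB$ we obtain (c).
\end{proof}

For $n\ge3$ a polynomial of weight $n$ is linear in $\zeta$:
\[
\cA=A(\lambda)+B(\lambda)\zeta,\qquad A=a\prod_{i=1}^n(\lambda-c_i),\qquad B=b\lambda+b_0 .
\]
Solving the quadratic equation (\ref{curve}) gives (\ref{newU}), a family with $n+3$ parameters. Since $V$ determines $\cA$, no member with $B\ne0$ is a Richelot potential. For $n=2$ the polynomial $\cA$ may also contain $\zeta^2$, and the family has six parameters.

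\begin{exam}
In $\mathbb E_n$ we have $\kappa=0$. For $\cA=A+B\zeta$ we have $\alpha=a+bs$, and
\[
\frac{a-bs}{(a+bs)^2}=-(1+2a\,\partial_a)\frac1{a+bs},\qquad
\int_0^E\frac{ds}{(a+bs)\sqrt{s(E-s)}}=\frac{\pi}{\sqrt{a(a+bE)}} .
\]
So (\ref{per2}) becomes
\begin{equation}\label{kep}
T(E)=\frac{\pi\sqrt a}{(a+bE)^{3/2}}\,.
\end{equation}
For $b=0$ the system is isochronous. For $b<0$ it obeys Kepler's third law, although it is a deformation of the Smorodinsky--Winternitz oscillator. Its closest known relatives are H\'enon's isochrone \cite{hen} and the square root radial potentials of \cite{op,gg}, which separate in polar coordinates.
\end{exam}

\begin{rem}
The potential (\ref{newU}) is analytic wherever $4AB/u<1$ at all the $q_i$. As $B\to0$ it tends to the Richelot potential, uniformly on compact subsets of the coordinate domain. In $\mathbb E_n$ and $\mathbb S_n$ the Richelot potentials $U=A^2/u$ have compact sublevel sets in this domain. So for any $E_0$ and all sufficiently small $B$, Remark \ref{r-cont} applies to the whole well $H<E_0$ around the minimum.
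\end{rem}

\begin{rem}
Parabolic coordinates in the plane are a true exception to the completeness part. For
\[
H=\frac{p_\xi^2+p_\eta^2+(\xi-1/\xi)^2+(\eta-1)^2}{\xi^2+\eta^2}
\]
and $E<1$, the separated motions are those of a singular and a shifted oscillator. Their frequencies are in the ratio $2:1$, whereas (\ref{curve}) gives $1:1$. Proposition \ref{p-alg} still covers this case.
\end{rem}

\subsection{The global systems}

In dimension three and higher, analyticity on the whole coordinate domain singles out the Richelot class.

\begin{prop}\label{p-glob}
Let $n\ge3$, and let $V$ be a separable potential that is analytic on $L_1\times\dots\times L_n$ and has a nondegenerate minimum $c$ there. The system is periodic, or superintegrable, at $c$ if and only if $V$ is a Richelot potential.
\end{prop}

\begin{proof}
Sufficiency is the case $B=0$ of Proposition \ref{main}. Conversely, the $U_i$ are analytic on $L_i$, so the equation $(A+BU_i)^2=uU_i$ holds on all of $L_i$. It has a real solution, so its discriminant $u(u-4AB)$ is nonnegative on every $L_i$.

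At the common end $e$ of $L_i$ and $L_{i+1}$ the polynomial $u$ changes sign. Hence $u-4AB$ vanishes at $e$. Since $A(e)\ne0$, we get $B(e)=0$. There are $n-1\ge2$ such points and $\deg B\le1$, so $B=0$.
\end{proof}

For $n=2$ there is only one such point, and new global systems exist. On the half-plane $x_1>0$ we use the elliptic coordinates $\xi>1>|\eta|$, with $x_1^2=(\xi^2-1)(1-\eta^2)$ and $x_2=\xi\eta$.

\begin{prop}\label{p-plane}
Let $R$ be a monic real quadratic polynomial without real roots, and let $\gamma>\sqrt{R(1)}$. Put
\[
H=\frac{p_{x_1}^2+p_{x_2}^2}{2}+\frac{W(\xi)-W(\eta)}{\xi^2-\eta^2},\qquad
W(s)=\frac{\gamma-s\sqrt{R(s^2)}}{s^2-1}\,.
\]
The potential is analytic for $x_1>0$, and a trajectory is bounded if and only if $E<0$. All bounded trajectories are closed, with the period $2\pi(-2E)^{-3/2}$. On the set $H<0$ there are three independent analytic integrals.
\end{prop}

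\begin{proof}
Here $q_1=-\xi^2$, $q_2=-\eta^2$, $u=-2\lambda(\lambda+1)$ and $U_i=-W$. Both separated relations have the form
\[
\tfrac12(s^2-1)p_s^2=g(s),\qquad g(s)=Es^2-h_0-W(s),\qquad s=\xi,\eta .
\]
We have $W(\xi)\to+\infty$ as $\xi\to1$, $W(\xi)\sim-\xi$ as $\xi\to\infty$, and $W(\eta)\to-\infty$ as $\eta\to\pm1$. So $V$ takes negative values, and the sets $V\le E$ are compact for $E<0$. Each component of $\{V<0\}$ therefore contains a minimum $c$, with a value $E_*<0$. At this minimum $\eta\ne0$, because $W'(0)\ne0$.

Let $h_*(\lambda)=E_*\lambda+\cdots$ be the linear polynomial with $h_*(c_i)=U_i(c_i)$, and put $P=(\lambda+1)h_*-\gamma$. The normalized potentials $\zeta=U_i-h_*$ satisfy
\[
\bigl((\lambda+1)\zeta+P\bigr)^2+\lambda R(-\lambda)=0 .
\]
They vanish to second order at the $c_i$. So the quartic $P^2+\lambda R(-\lambda)$ equals $A_0^2$, where $A_0=E_*(\lambda-c_1)(\lambda-c_2)$. Thus
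\[
(P-A_0)(P+A_0)=-\lambda R(-\lambda).
\]
The second factor on the left has degree two, so the first has degree one. As $R$ has no real roots, $P-A_0=\beta\lambda$, and the leading coefficients give $\beta=-1/(2E_*)>0$. The equation for $\zeta$ becomes
\[
\bigl(A_0+(\lambda+1)\zeta\bigr)^2=\beta\,u\,\zeta .
\]
This is (\ref{curve}) with $\cA=-\beta^{-1/2}(A_0+(\lambda+1)\zeta)$. Formula (\ref{kep}), with $E-E_*$ in place of $E$, gives $T=2\pi(-2E)^{-3/2}$. Remark \ref{r-cont} extends the periodicity and the integrals to the whole component of $\{H<0\}$.

Finally, let $E\ge0$. The function $(s^2-1)^2g(s)g(-s)$ is a nonzero polynomial of degree at most eight. So $g$ has at most four real zeros, counted with multiplicity. At least two lie in $(-1,1)$, since $g\le0$ on the trajectory and $g\to+\infty$ at both ends. On $(1,\infty)$ the number of zeros is odd. Hence there is exactly one, and $\xi$ is unbounded.
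\end{proof}

If $R$ is replaced by a perfect square, this potential becomes the Smorodinsky--Winternitz potential of Kepler type \cite{fris}, centred at one focus. For instance, $\sqrt{R(t)}=t-1$ gives $V=-1/r+\gamma/x_1^2$. Proposition \ref{p-plane} provides a deformation in which $W$ lives on an elliptic curve.

\section{Conclusion}

In the construction of \cite{ts10}, Abel's theorem is applied to the $n$ moving points of a hyperelliptic curve. Here it is applied to the $2n$ turning points, which lie on the curve $\cA(\lambda,\zeta)^2=u(\lambda)\zeta$ formed by the graphs of the separated potentials. In this form it is necessary as well as sufficient for maximal superintegrability near a nondegenerate minimum. The Richelot systems are those for which $\cA$ does not depend on $\zeta$.

We have not treated minima on the coordinate hyperplanes, families of closed trajectories that do not shrink to an equilibrium, or degenerate coordinate systems. It also remains to decide which members of the family have algebraic additional integrals, and to find their quantum counterparts.

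\end{document}
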